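\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\calc}{\mathcal{C}}

\begin{document}

\title[Computational strong approximation in prime degree]{An elementary
proof of computational strong approximation in prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n$ be prime. An algorithm of Detinko, Flannery, and Hulpke lists the
primes $p$ for which a finitely generated Zariski dense subgroup of
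$\SL(n,\Z)$ fails to map onto $\SL(n,p)$. We give a short proof that the
algorithm is correct. It uses no classification of simple groups or Lie
algebras, and none of the theorems of Aschbacher, Nori, and Larsen--Pink.
The main tools are the theorems of Clifford and Jordan, the Nullstellensatz,
and Weyl's character formula.
\end{abstract}

\maketitle

\section{Introduction}

This paper supplies a simpler proof of the main theorem of \cite{DFH}, which
makes strong approximation algorithmic in prime degree.

Let $n$ be a prime and $H$ a finitely generated subgroup of $\SL(n,\Z)$.
Write $\varphi_p$ for reduction modulo a prime $p$, and $\Pi(H)$ for the set
of $p$ with $\varphi_p(H)\neq\SL(n,p)$. The procedure ${\tt PrimesForDense}$
of \cite[Section~3.1]{DFH} collects the primes at which $\varphi_p(H)$
degenerates in one of five ways: it is not absolutely irreducible, it is
monomial, it is solvable, it preserves a form up to scalars, or its elements
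all have order at most $k$. Here $k$ bounds the element orders in Aschbacher's
classes $\calc_6$ and $\calc_9$ of maximal subgroups of $\SL(n,p)$.
Theorem~3.2 of \cite{DFH} says that the output is exactly $\Pi(H)$. The hard
part is to show that $k$ can be chosen independently of $p$.

The argument in \cite{DFH} applies Aschbacher's theorem \cite{Aschbacher}, and
then treats $\calc_9$ by classification results for quasisimple groups
\cite[Lemma~3.1]{DFH}. Flannery and Zalesski \cite{FZ} note that the proof of
this lemma is incorrect, since the classification quoted is one in
characteristic zero, and they provide a correct proof; see also
\cite[Section~3.5]{DFHNumber}. They reduce to groups of Lie type in
characteristic $p$ by a theorem of Larsen and Pink \cite{LP}. Then they use
theorems of Steinberg and Jantzen, known minimal degrees, and Gabber's list of
the irreducible representations of prime degree of complex semisimple Lie
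algebras \cite[Theorem~1.6]{KatzESDE}. One could also combine Gabber's list
with Nori's theorem \cite{Nori}. Either route depends on a deep structure
theorem for finite linear groups in characteristic $p$.

Our aim is to work from textbook results only. In Section~\ref{Recognition} we
bound the order of any proper subgroup $G$ of $\SL(n,p)$ that avoids the first
four degeneracies. If $p$ does not divide $|G|$ then Jordan's theorem applies.
If $p$ is large and divides $|G|$, then the logarithms of the unipotent
elements of $G$ span $\fsl(n,\F_p)$, and a count shows that $G$ cannot be
proper. In Section~\ref{SA} we deduce the theorem of \cite{DFH}, for every
value of $k$ allowed there (Theorem~\ref{Main}). We also show that the
procedure terminates precisely when $H$ is dense.

Several ideas are borrowed. Taking logarithms of unipotent elements, and
multiplying one-parameter subgroups to show that an index is small, are
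methods of Nori \cite{Nori} and Gabber \cite[Chapter~12]{KatzGKM}. The use of
Weyl's formula in Lemma~\ref{Chain} goes back to Gabber
\cite[Sections~1.6--1.7]{KatzESDE}, and Lemma~\ref{Dichotomy} is a weak form of
his theorem, which has another proof in \cite{GGS}. Lemma~\ref{Transfer} is an
instance of the Lefschetz principle, and the uses of Clifford theory are
standard. The saving comes from two steps. In Lemma~\ref{Dichotomy}, one trace
computation replaces the inspection of root systems. In Lemma~\ref{Count}, the
polynomial method (cf.~\cite{Dvir}) replaces the theory of algebraic groups
and the counting of points on varieties.

Throughout, $n$ is prime and $d=n^2-1$. Matrices act on column vectors, and
$1_n$ is the identity matrix. A bilinear form with matrix $\Phi$ is preserved
by a group element $g$ if $g^\top\Phi g=\Phi$, and by a Lie algebra element $x$
if $x^\top\Phi+\Phi x=0$. `Dense' means Zariski dense in $\SL(n,\C)$. For
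highest weight theory we follow \cite{Humphreys}.

\section{Recognition of $\SL(n,p)$ in prime degree}\label{Recognition}

A \emph{similarity group} is a group generated by the scalars and the
isometries of a non-degenerate symmetric or alternating form. We call
$G\leq\SL(n,p)$ \emph{admissible} if it is absolutely irreducible, not monomial
over $\F_p$, not solvable, and (when $n>2$) not contained in a similarity
group. A subgroup of $\SL(n,p)$ that contains an admissible group is itself
admissible.

\subsection{Normal subgroups}

\begin{lemma}\label{Normal}
A non-scalar normal subgroup $N$ of an admissible group $G$ is absolutely
irreducible. If $n>2$ then $N$ preserves no non-zero bilinear form.
\end{lemma}
\begin{proof}
Suppose that $N$ is reducible over $\overline{\F}_p$. By Clifford's theorem,
$\overline{\F}_p^{\,n}$ is a direct sum of irreducible $N$-modules of equal
dimension, and $G$ permutes the homogeneous components transitively. Since $n$
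is prime and $N$ is non-scalar, these components are $n$ lines. The Frobenius
map on coordinates commutes with $G$. So it induces a permutation $\pi$ of the
lines that centralizes the transitive action of $G$, and hence $\pi$ is trivial
or an $n$-cycle. In the first case the lines are defined over $\F_p$, and $G$
is monomial. In the second, $G$ acts on the lines through $\langle\pi\rangle$
with abelian kernel, and $G$ is solvable. Both are excluded.

Now let $n>2$, and suppose that $N$ preserves $\Phi\neq0$. By Schur's lemma,
$\Phi$ is invertible and spans the space of $N$-invariant forms. Hence
$\Phi^\top=\pm\Phi$, and for each $g\in G$ there is $c\in\F_p$ with
$g^\top\Phi g=c\,\Phi$. Taking determinants gives $c^n=1$, so $c^{-(n+1)/2}g$
is an isometry. Thus $G$ lies in a similarity group, a contradiction.
\end{proof}

\subsection{Irreducible Lie algebras}

Let $L$ be a Lie subalgebra of $\fsl(n,\C)$ that acts irreducibly on $V=\C^n$.
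Then $L$ is semisimple \cite[Section~19.1]{Humphreys}. Fix a Cartan subalgebra
and a base of simple roots. For each simple root $\alpha$, let $e_\alpha$,
$f_\alpha$, $h_\alpha=[e_\alpha,f_\alpha]$ be a standard $\fsl_2$-triple. Let
$\lambda$ be the highest weight of $V$, and let $V_j$ be the sum of the weight
spaces whose weight is $\lambda$ minus a sum of $j$ simple roots. Then
$V_{j+1}=\sum_\alpha f_\alpha V_j$. We use Weyl's character formula in its
principal specialization \cite[Proposition~10.10]{Kac}:
\begin{equation}\label{Weyl}
P(q):=\sum_{j\geq0}(\dim V_j)\,q^j=\prod_{\gamma>0}
\frac{q^{\langle\lambda+\rho,\gamma^\vee\rangle}-1}
{q^{\langle\rho,\gamma^\vee\rangle}-1}.
\end{equation}
Here $\gamma$ runs over the positive roots, and $\rho$ is half their sum.

\begin{lemma}\label{Chain}
$\dim V_j=1$ for $0\leq j<n$.
\end{lemma}
\begin{proof}
By \eqref{Weyl}, $P$ is a product of cyclotomic polynomials, and $P(1)=n$. For
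$m>1$, the value at $1$ of the $m$th cyclotomic polynomial is $r$ if $m$ is a
power of a prime $r$, and is $1$ otherwise. So $P$ has a factor for which $m$
is a power of $n$, whence $\deg P\geq n-1$. Since $V_j=0$ implies $V_{j+1}=0$,
the coefficients of $1,q,\ldots,q^{\deg P}$ are positive integers. Their sum is
$n$, so they all equal $1$.
\end{proof}

\begin{lemma}\label{Dichotomy}
If $L\neq\fsl(n,\C)$, then $n>2$ and $L$ preserves a non-zero bilinear form.
\end{lemma}
\begin{proof}
Let $v_j$ span $V_j$ and have weight $\mu_j$. For $1\leq j<n$, the difference
$\alpha_j=\mu_{j-1}-\mu_j$ is a simple root. Since
$V_j=\sum_\alpha f_\alpha V_{j-1}$, and $v_j$ is not killed by all the
$e_\alpha$, we have
\begin{equation}\label{Steps}
f_\alpha v_{j-1}\neq0\quad\Longleftrightarrow\quad\alpha=\alpha_j
\quad\Longleftrightarrow\quad e_\alpha v_j\neq0.
\end{equation}
Put $\beta=\alpha_1$, and let $E_{ij}$ be the matrix units for the basis
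$v_0,\ldots,v_{n-1}$.

Suppose that $\beta$ occurs only once in the sequence
$\alpha_1,\ldots,\alpha_{n-1}$. Then $e_\beta$ and $f_\beta$ are non-zero
multiples of $E_{01}$ and $E_{10}$. For $1\leq j<n-1$, the brackets
$[E_{0j},e_{\alpha_{j+1}}]$ and $[f_{\alpha_{j+1}},E_{j0}]$ are non-zero
multiples of $E_{0,j+1}$ and $E_{j+1,0}$. So $L$ contains $E_{0j}$ and $E_{j0}$
for all $j\geq1$, and these generate $\fsl(n,\C)$. Therefore $\beta$ occurs at
least twice; in particular, $n>2$.

Next we show that $\beta$ occurs in two positions $i$ and $n-i$. Let
$\tau_j=\mu_0+\cdots+\mu_{j-1}$, with $\tau_0=0$. This is the trace of the
Cartan subalgebra on $V_0\oplus\cdots\oplus V_{j-1}$. If $\alpha\neq\alpha_j$
then that subspace is invariant under $e_\alpha$ and $f_\alpha$, so
\begin{equation}\label{Vanish}
\tau_j(h_\alpha)=0\qquad(\alpha\neq\alpha_j).
\end{equation}
Let $h=\sum_\alpha c_\alpha h_\alpha$ be the element on which every simple root
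takes the value $2$. The numbers $\mu_j(h)$ decrease in steps of $2$ and sum to
zero, so $\mu_j(h)=n-1-2j$. By \eqref{Vanish},
\begin{equation}\label{Trace}
j(n-j)=\tau_j(h)=c_\beta\,\tau_j(h_\beta)\qquad\text{whenever }\alpha_j=\beta.
\end{equation}
Consider a maximal run $\alpha_i=\alpha_{i+1}=\cdots=\alpha_j=\beta$, of length
$\ell=j-i+1$. By \eqref{Steps}, the span of $v_{i-1},\ldots,v_j$ is invariant
under $e_\beta$ and $f_\beta$. So $h_\beta$ has eigenvalues
$\ell,\ell-2,\ldots,-\ell$ on these vectors. As $\tau_{i-1}(h_\beta)=0$, we get
$\tau_i(h_\beta)=\tau_j(h_\beta)=\ell$, and \eqref{Trace} gives
\[
i(n-i)=j(n-j)=c_\beta\,\ell .
\]
Either some run has length greater than $1$, or there are two runs of length
$1$. In both cases we obtain $i<j$ with $\alpha_i=\alpha_j=\beta$ and
$i(n-i)=j(n-j)$. Hence $j=n-i$.

Finally, let $w_0$ be the longest element of the Weyl group. It permutes the
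$\mu_j$, while $\sigma=-w_0$ permutes the simple roots. Thus
$w_0\mu_j=\mu_{n-1-j}$ and $\sigma\alpha_j=\alpha_{n-j}$ for all $j$. By the
previous paragraph, $\sigma\beta=\beta$. By \eqref{Vanish}, $\lambda=\tau_1$ is
a multiple of the fundamental weight belonging to $\beta$, so
$\sigma\lambda=\lambda$. But $\sigma\lambda$ is the highest weight of $V^*$.
Hence $V\cong V^*$, which gives the form.
\end{proof}

The same conclusion holds in almost all characteristics.

\begin{lemma}\label{Transfer}
There is a positive integer $D=D(n)$ with the following property. Let
$p\nmid D$, and let $L$ be a proper Lie subalgebra of $\fsl(n,\F_p)$ that
generates $\Mat(n,\F_p)$ as an associative algebra with $1$. Then $n>2$ and $L$
preserves a non-zero bilinear form.
\end{lemma}
\begin{proof}
Over any field, a counterexample is the same thing as the span of matrices
$x_1,\ldots,x_{d-1}$ of trace zero such that
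\begin{itemize}
\item each $[x_i,x_j]$ is a linear combination of the $x_l$;
\item each matrix unit is a linear combination of words of length less than
$n^2$ in the $x_l$, including the empty word $1_n$;
\item if $n>2$, the linear map $\Phi\mapsto(x_l^\top\Phi+\Phi x_l)_l$ has a
left inverse.
\end{itemize}
Take as unknowns the entries of the $x_l$, the coefficients of the linear
combinations, and the entries of the left inverse. The conditions become
polynomial equations $F_1=\cdots=F_s=0$ with integer coefficients, not
depending on the field. By Lemma~\ref{Dichotomy} there is no solution over
$\C$. By the Nullstellensatz, $1$ lies in the ideal generated by the $F_i$ over
$\Q$. Clearing denominators, we get $\sum_iQ_iF_i=D$ with integer polynomials
$Q_i$ and a positive integer $D$. So there is no solution over $\F_p$ if
$p\nmid D$.
\end{proof}

\subsection{Unipotent elements}

Let $p>2n$. For nilpotent $x$ and unipotent $u$ in $\Mat(n,\F_p)$, put
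\[
\exp x=\sum_{i=0}^{n-1}\frac{x^i}{i!},\qquad
\log u=-\sum_{i=1}^{n-1}\frac{(1_n-u)^i}{i}.
\]
Then $\log u$ is nilpotent, and $\exp(t\log u)=u^t$ for all $t\in\Z$. Given
$G\leq\SL(n,p)$, let $L(G)$ be the $\F_p$-span of the logarithms of the
unipotent elements of $G$.

\begin{lemma}\label{Lie}
$L(G)$ is a Lie subalgebra of $\fsl(n,\F_p)$.
\end{lemma}
\begin{proof}
Let $u\in G$ be unipotent, $x=\log u$, and $y\in L(G)$. Since $G$ normalizes
$L(G)$, the polynomial $\exp(tx)\,y\exp(-tx)$ takes values in $L(G)$ for all
$t\in\F_p$. Its degree is less than $p$, so its coefficients lie in $L(G)$. The
coefficient of $t$ is $[x,y]$.
\end{proof}

\begin{lemma}\label{Count}
If $p>(nd)^d$ and $L(G)=\fsl(n,\F_p)$, then $G=\SL(n,p)$.
\end{lemma}
\begin{proof}
Choose a basis $x_1,\ldots,x_d$ of $L(G)$ consisting of logarithms of unipotent
elements of $G$. The polynomial map
\[
g(t)=\exp(t_1x_1)\cdots\exp(t_dx_d)
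\]
sends $\F_p^d$ into $G$, and has degree less than $n$ in each $t_j$. Choose
affine functions $y_1,\ldots,y_d$ on $\Mat(n,\F_p)$ with $y_i(1_n)=0$ and
$y_i(1_n+x_j)=\delta_{ij}$. Then
\[
y_i(g(t))=t_i+(\text{terms of total degree at least }2).
\]

Put $m=\lceil p/(nd)\rceil$, and let $Q$ be a non-zero polynomial over $\F_p$
in $d$ variables, of degree less than $m$ in each. The polynomial
$Q(y_1(g(t)),\ldots,y_d(g(t)))$ has the same lowest homogeneous part as $Q(t)$,
so it is non-zero. Its degree in each $t_j$ is at most $nd(m-1)<p$, so it does
not vanish on all of $\F_p^d$. Hence $Q(y_1,\ldots,y_d)$ is a non-zero function
on $G$. The space of functions $G\to\F_p$ therefore has dimension at least
$m^d$; that is, $|G|\geq m^d\geq p^d/(nd)^d$.

Since $|\SL(n,p)|<p^d$, the index of $G$ is less than $(nd)^d<p$. So every
element of order $p$ in $\SL(n,p)$ acts trivially on the cosets of $G$, and
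thus lies in $G$. These elements include the transvections, which generate
$\SL(n,p)$.
\end{proof}

\subsection{The order bound}

Jordan's theorem \cite[Theorem~14.12]{Isaacs} provides an integer $J(n)$ such
that every finite subgroup of $\GL(n,\C)$ has an abelian normal subgroup of
index at most $J(n)$. The same holds for subgroups of $\GL(n,p)$ of order prime
to $p$. Indeed, such a group lifts isomorphically to a group of degree $n$ over
the $p$-adic integers \cite[Sections~14.4 and 15.5]{Serre}, and that ring embeds
in $\C$.

\begin{theorem}\label{Bound}
There is an integer $b(n)$ such that, for every prime $p$, each proper
admissible subgroup $G$ of $\SL(n,p)$ has order at most $b(n)$.
\end{theorem}
\begin{proof}
Put $p_0=\max\{D,(nd)^d\}$ and $b(n)=\max\{p_0^d,\,nJ(n)\}$. If $p\leq p_0$
then $|G|<p_0^d$. By Lemma~\ref{Normal}, an abelian normal subgroup of $G$ is
scalar, so has order at most $n$. Hence $|G|\leq nJ(n)$ if $p\nmid|G|$.

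It remains to exclude the case that $p>p_0$ and $p$ divides $|G|$. Here the
unipotent elements of $G$ generate a non-scalar normal subgroup $N$. By
Lemma~\ref{Normal}, $N$ is absolutely irreducible, so it spans $\Mat(n,\F_p)$.
Each unipotent $u\in G$ is a polynomial in $x=\log u$; thus $L(G)$ generates
$\Mat(n,\F_p)$. Moreover, if $x^\top\Phi+\Phi x=0$ then
$u^\top\Phi=\Phi\exp(-x)=\Phi u^{-1}$. So a form preserved by $L(G)$ is
preserved by $N$, and for $n>2$ such a form is zero by Lemma~\ref{Normal}.
Lemmas~\ref{Transfer} and \ref{Lie} now give $L(G)=\fsl(n,\F_p)$. Then
$G=\SL(n,p)$ by Lemma~\ref{Count}, a contradiction.
\end{proof}

\section{Strong approximation in prime degree}\label{SA}

Theorem~\ref{Bound} already shows that ${\tt PrimesForDense}$ is correct when
$k=b(n)$. We first check that the values of $k$ prescribed in \cite{DFH} will
also serve.

\subsection{The classes $\calc_6$ and $\calc_9$}

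Let $M$ be a maximal subgroup of $\SL(n,p)$. Denote its scalar subgroup by $Z$,
and the last term of its derived series by $M^\infty$. In prime degree over a
prime field, the definitions \cite[Chapter~2]{Bray} read as follows.
\begin{itemize}
\item $M\in\calc_6$ if $M$ has an absolutely irreducible extraspecial normal
subgroup of order $n^3$, with exponent $n$ when $n$ is odd.
\item $M\in\calc_9$ if $M/Z$ is almost simple, $M^\infty$ is absolutely
irreducible, and (when $n>2$) $M^\infty$ preserves no non-zero bilinear form.
\end{itemize}

\begin{lemma}\label{Classes}
\begin{itemize}
\item[{\rm (i)}] The groups in $\calc_6\cup\calc_9$ have order bounded
independently of $p$.
\item[{\rm (ii)}] Every admissible maximal subgroup $M$ lies in
$\calc_6\cup\calc_9$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If $M\in\calc_6$ then $M/Z$ embeds in the automorphism group of a group of
order $n^3$. Let $M\in\calc_9$. If $M$ is monomial then its diagonal subgroup is
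abelian and normal, hence scalar, and $|M|\leq n\cdot n!$. Otherwise $M$ is
admissible, because the derived group of a similarity group preserves the form.
Then $|M|\leq b(n)$.

(ii) Let $K/Z$ be a minimal normal subgroup of $M/Z$. By Lemma~\ref{Normal},
$K$ is absolutely irreducible, so it is non-abelian with center $Z$.

Suppose that $K/Z$ is abelian. Then $[K,K]=Z$ has order $n$, and
$[g^n,h]=[g,h]^n=1_n$ for $g,h\in K$. So $K/Z$ has exponent $n$ and $K$ is
extraspecial. Being absolutely irreducible of degree $n$, it has order $n^3$.
If $n$ is odd then $g\mapsto g^n$ is a homomorphism $K\to Z$. Its kernel is
normal in $M$ and properly contains $Z$, so equals $K$. Thus $M\in\calc_6$.

Otherwise, let $T=K_1/Z$ be a non-abelian simple direct factor of $K/Z$. The
normal subgroup $[K_1,K_1]$ of $K$ is non-abelian, so it is absolutely
irreducible by Clifford's theorem. If $g\in M$ centralizes $T$, then
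$x\mapsto[x,g]$ is a homomorphism $K_1\to Z$. Hence $g$ centralizes
$[K_1,K_1]$, and $g\in Z$. It follows that $K/Z=T$ and $M/Z$ is almost simple.
Lemma~\ref{Normal} with $N=M^\infty$ shows that $M\in\calc_9$.
\end{proof}

\subsection{Computing $\Pi(H)$}

We recall the five subsidiary procedures of \cite[Section~2]{DFH}. Each is
concerned with one property of $\varphi_p(H)$. It searches $H$ for elements that
yield a non-zero integer $a$, divisible by every prime at which the property
holds. It then examines $\varphi_p(H)$ for each $p$ dividing $a$, and returns
those $p$ for which $\varphi_p(H)$ is a proper subgroup with the property. Below,
$\gcd(x)$ is the greatest common divisor of the entries of a non-zero integer
matrix $x$.

\begin{enumerate}
\item ${\tt PrimesForAbsIrreducible}$ (the image is not absolutely
irreducible). Find linearly independent $A_1,\ldots,A_{n^2}\in H$, and put
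$a=\det[\tr(A_iA_j)]$. The $A_i$ stay independent modulo any $p\nmid a$.

\item ${\tt PrimesForMonomial}$ (the image is monomial). With $e$ the exponent
of $\mathrm{Sym}(n)$, find $g,h\in H$ such that $[g^e,h^e]\neq1_n$, and put
$a=\gcd([g^e,h^e]-1_n)$. In a monomial group, $e$th powers are diagonal and so
commute.

\item ${\tt PrimesForSolvable}$ (the image is solvable). The parameter $\delta$
bounds the derived length of all solvable linear groups of degree $n$; it exists
by Zassenhaus's theorem \cite[p.~136]{Supr}. Find $g\neq1_n$ in the $\delta$th
derived subgroup of $H$, and put $a=\gcd(g-1_n)$.

\item ${\tt PrimesForSimilarity}$ (the image lies in a similarity group; omitted
if $n=2$). Find a commutator $g\in H$ such that $a=\tr(g)-\tr(g^{-1})\neq0$. A
commutator in a similarity group is an isometry, so has the same trace as its
inverse.

\item ${\tt PrimesForOrder}$ (all elements of the image have order at most $k$).
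Find $g\in H$ of infinite order, and let $a$ be the least common multiple of the
integers $\gcd(g^i-1_n)$, $1\leq i\leq k$.
\end{enumerate}
${\tt PrimesForDense}(H)$ returns the union of the five outputs.

\begin{theorem}[{\cite[Theorem~3.2]{DFH}}]\label{Main}
For each prime $n$ there is an integer bounding the element orders of the groups
in $\calc_6\cup\calc_9$, for all $p$. Let $k$ be any such bound, and let
$H\leq\SL(n,\Z)$ be finitely generated. If ${\tt PrimesForDense}(H)$ terminates,
then its output is $\Pi(H)$.
\end{theorem}
\begin{proof}
The bound exists by Lemma~\ref{Classes}~(i), and the output is contained in
$\Pi(H)$ by construction. Let $p\in\Pi(H)$. If $\varphi_p(H)$ is not admissible,
then one of the first four procedures returns $p$. If it is admissible, then so
is a maximal subgroup $M$ containing it. By Lemma~\ref{Classes}~(ii), all
elements of $M$ have order at most $k$, and ${\tt PrimesForOrder}$ returns $p$.
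\end{proof}

\begin{remark}
The test in ${\tt PrimesForOrder}$ is stated above for element orders, as in
\cite[Section~3.1.1]{DFHSAT}. In \cite[Section~2.1]{DFH} it is also phrased as
$|\varphi_p(H)|<k$. Lemma~\ref{Classes} bounds group orders, so the same proof
covers that version when $k$ exceeds the orders of the groups in
$\calc_6\cup\calc_9$.
\end{remark}

For the next statement we assume that the searches are exhaustive, so that they
find suitable elements whenever these exist.

\begin{corollary}\label{Dense}
For finitely generated $H\leq\SL(n,\Z)$, the following are equivalent.
\begin{itemize}
\item[{\rm (i)}] $H$ is dense.
\item[{\rm (ii)}] ${\tt PrimesForDense}(H)$ terminates.
\item[{\rm (iii)}] $\Pi(H)$ is finite.
\end{itemize}
\end{corollary}
\begin{proof}
Assume (i). Each of the first four searches asks for a tuple in $H$ at which a
certain polynomial is non-zero. By density, it is enough to have such a tuple in
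$\SL(n,\C)$. This group spans $\Mat(n,\C)$, has non-commuting $e$th powers, and
is not solvable. If $n>2$, then $g=\mathrm{diag}(2,2,\frac14,1,\ldots,1)$ is a
commutator of $\mathrm{diag}(\frac12,1,2,1,\ldots,1)$ and a permutation matrix of
order $3$, and $\tr(g)\neq\tr(g^{-1})$. Lastly, $H$ is infinite and the kernel of
$\varphi_3$ is torsion-free, so $H$ has an element of infinite order. This proves
(ii).

Theorem~\ref{Main} shows that (ii) implies (iii).

Assume (iii). The ideal of polynomials vanishing on $H$ is spanned by polynomials
$f$ with integer coefficients. For such an $f$ and any $g\in\SL(n,\Z)$, the
integer $f(g)$ is divisible by every prime outside $\Pi(H)$, and so is zero. Thus
$H$ has the same Zariski closure as $\SL(n,\Z)$, which is dense.
\end{proof}

\subsection{Scope of the method}

The integer $D$, and hence $b(n)$, can in principle be computed by Gr\"obner
bases. We give no closed formula for it, and in practice one would still take $k$
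from tables, as in \cite[Remark~3.3]{DFH}. The results of \cite{FZ} go beyond what
Theorem~\ref{Main} requires, and we do not recover all of them: they cover every
finite field, and include explicit estimates for groups of Lie type. Our argument
is confined to prime fields, since it needs $\exp(t\log u)\in G$ for every scalar
$t$.

\end{document}
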